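\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\bigos}{\mathcal{O}^*}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\GM}{\textsc{Graph Motif}}
\newcommand{\problem}[3]{\medskip\noindent\textbf{Name:} #1\\
\textbf{Input:} #2\\ \textbf{Solution:} #3\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Vertex-Colored Subtrees: Deterministic Search,\\ Arbitrary Weights and Approximate Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \GM{} problem asks for a connected subgraph on $k$ vertices whose colors match a given multiset. Guillemot and Sikora solved it in $\bigos(4^k)$ time, and Bj\"orklund, Kaski and Kowalik in $\bigos(2^k)$ time. Both algorithms are randomized, and both are only pseudopolynomial when the edges have weights. We give a deterministic algorithm that runs in $\bigos(2.5^k)$ time and is polynomial in the bit length of the weights. Earlier results give no base below $4$, either for deterministic algorithms or for arbitrary weights. We also show that the occurrences of a multiset motif, which are $\mathsf{\#W[1]}$-hard to count exactly, can be counted approximately in $\bigos((2+\eta)^k)$ time for every $\eta>0$. Both results hold for arithmetic circuits with color constraints. We do not improve the randomized $\bigos(2^k)$ bound for the unweighted decision problem.
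\end{abstract}

\section{Introduction}

Metabolic networks and protein interaction networks are commonly stored as graphs whose vertices are colored by biological function. When a group of molecules is known to work together in one organism, it is natural to look for a similar group in the network of another. The interactions inside such a group are often poorly measured, so a search for an exact copy would miss most answers.

Lacroix et al.~\cite{LFS} therefore proposed to prescribe only the colors of the group, and to require that it be connected. This is the \GM{} problem: given a vertex-colored graph $G$ and a multiset $M$ of $k$ colors, find a subtree of $G$ whose vertices carry exactly the colors of $M$. The motif is called \emph{colorful} when $M$ is a set. When the edges carry costs, such as a measure of how unreliable an interaction is, one asks for a cheapest such subtree.

The problem is $\mathsf{NP}$-hard, but fixed-parameter tractable in $k$~\cite{LFS,FFHV}. Guillemot and Sikora~\cite{GS} reduced it to multilinear detection~\cite{Koutis08,Williams,KW} and obtained a randomized $\bigos(4^k)$ algorithm, where $\bigos$ hides factors polynomial in the input length. Koutis~\cite{Koutis12} lowered the base to $2.54$, and Bj\"orklund, Kaski and Kowalik~\cite{BKK} to $2$. These algorithms can keep track of weights only at a pseudopolynomial cost. Deterministic algorithms, and algorithms for weights written in binary, have been much slower. Pinter, Shachnai and Zehavi~\cite{PSZ} reach $\bigos(5.18^k)$ with representative families. Nederlof~\cite{Ned} recently solved weighted multilinear detection for skew circuits deterministically in $\bigos(2^{k+o(k)})$ time. The encoding of~\cite{GS} has degree $2k$, so his theorem, together with a splitting such as Lemma~\ref{lem:split} below, yields $\bigos((4+\eta)^k)$ for every $\eta>0$. We know of no better bound.

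We make two contributions. The first concerns \emph{finding} a motif (Sections~\ref{sec:terms} and~\ref{sec:finding}). We solve \GM{} deterministically in $\bigos(2.5^k)$ time, with arbitrary edge weights, and also when only part of the motif must be matched or gaps are allowed. For weights in binary, this improves on the known randomized algorithms as well. The algorithm uses Nederlof's method of updating a table one small block of the universe at a time. The new ingredient is a covering that enforces distinctness and color multiplicities together, at a cost of $15.5^{1/3}<2.494$ per vertex. Enforcing them separately costs $2\cdot 2$. The second contribution concerns \emph{counting} (Section~\ref{sec:counting}). We estimate the number of occurrences of a multiset motif in $\bigos((2+\eta)^k)$ time, almost as fast as one occurrence is known to be detectable. The two results address the questions on weights and on approximate counting that close~\cite{GS}.

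One bound is not improved here: for the unweighted decision problem, if randomization is allowed, $\bigos(2^k)$ remains the best. By a reduction in~\cite{BKK}, a smaller base would give a faster algorithm for \textsc{Set Cover} with sets of unbounded size. The recent subexponential algorithms for \textsc{Set Cover}~\cite{CMZ,KKN} require small sets, and a subexponential algorithm for the general case exists only if $\mathsf{FPT}=\mathsf{W[1]}$~\cite{KK}.

\section{Definitions}

We fix the circuit model, state the main theorem, and recall how a circuit is split into pieces of small degree. Throughout, $0^0=1$ and $\min\emptyset=\infty$.

\subsection{Arithmetic circuits}

A \emph{circuit} over a set $X$ of variables is a directed acyclic graph with a root and three kinds of nodes. A \emph{leaf} carries a variable or the constant $1$. A \emph{product gate} has an ordered pair of children. A \emph{sum gate} has any number of outgoing arcs, possibly none, each with a weight in $\nat$ written in binary. In formulas, $\langle w\rangle$ marks a summand reached by an arc of weight $w$, and the other arcs have weight $0$. We write $|\C|$ for the number of nodes and arcs of a circuit $\C$.

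Our circuits are homogeneous. Every node $u$ has a \emph{degree} $d(u)$, which is $1$ for a variable and $0$ for the constant. Degrees add up at a product gate, and the children of a sum gate have the same degree as the gate. An input circuit has no node of degree $0$; the constant is needed only in Lemma~\ref{lem:split}.

The \emph{terms} of a node are the monomial-subtrees of~\cite{GS}. A leaf has one term. A term of a sum gate consists of an outgoing arc and a term of its head. A term of a product gate consists of one term for each child. A term of $u$ has a multiset of $d(u)$ variables, and a \emph{weight}, which is the total weight of its arcs counted with multiplicity. The terms and the degree of $\C$ are those of its root.

\subsection{Constrained Multilinear Detection}

Let $\chi$ assign a color to each variable, let $M$ be a multiset of colors, and let $\mu(c)$ be the multiplicity of $c$ in $M$. The color $c$ is \emph{repeated} if $\mu(c)\ge2$. A multiset of variables is \emph{admissible} if no variable occurs twice in it and at most $\mu(c)$ of its variables have color $c$, for every $c$. A term is admissible if its variables are. The following problem is a weighted form of the one studied in~\cite{Koutis12,BKK}.

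\problem{\textsc{Weighted Constrained Multilinear Detection} (\textsc{WCMLD})}{A circuit $\C$ of degree $k$, a coloring $\chi$ of its variables, a multiset $M$.}{The minimum weight of an admissible term of $\C$.}

We may assume that $1\le\mu(c)\le k$ for every color that is used, since a variable with $\mu(c)=0$ can be replaced by an empty sum.

\begin{theorem}\label{th:main}
\begin{enumerate}
\item \textsc{WCMLD} can be solved by a deterministic algorithm in $\bigos(2.5^k)$ time.
\item For all fixed $q\in\nat$ and $\eta>0$, the instances with at most $q$ repeated colors can be solved by a deterministic algorithm in $\bigos((2+\eta)^k)$ time.
\end{enumerate}
\end{theorem}

These algorithms use exponential space. The degree of the polynomial hidden by $\bigos$ is a large constant, which depends on $\eta$ in Point 2.

\subsection{Splitting a circuit}

The next lemma is a form of the classical depth reduction~\cite{VSBR,AV}. Similar splittings are used for \textsc{Steiner Tree} in~\cite{Fuchs} and for multilinear detection in~\cite{KK}. For counting we need an exact correspondence, so we give a proof. A \emph{choice} for a sequence $(Q_1,\dots,Q_t)$ of nodes consists of one term of each $Q_j$. Its variables and its weight are obtained by adding up those of the $t$ terms.

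\begin{lemma}\label{lem:split}
Let $\C$ be an input circuit of degree $k$, and let $b,\ell$ be positive integers with $k\le b\ell$. In time $|\C|^{\bigo(\ell)}$, up to a polynomial factor, one can compute
\begin{itemize}
\item a circuit $\C'$ of size $\bigo(|\C|^2)$ whose nodes have degree at most $b$, and
\item a list of at most $|\C|^{2\ell}$ sequences of nodes of $\C'$, each of length at most $4\ell$ and of total degree $k$,
\end{itemize}
such that the terms of $\C$ are in bijection with the choices for the listed sequences. The bijection preserves variables and weights.
\end{lemma}

\begin{proof}
The \emph{level} of a node $u$ is $\lceil d(u)/b\rceil$, and $u$ is \emph{small} if its level is $1$. A product gate is \emph{critical} if both its children have a lower level than it has. A node that is neither small nor critical is either a sum gate, or a product gate with a child of its own level. In the latter case the other child has degree less than $b$, so it is small. Hence a term of a non-small node $u$ follows a unique path inside the level of $u$, which ends at a critical gate.

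The circuit $\C'$ contains the small nodes of $\C$. It also contains a node $[u,z]$ of degree $d(u)-d(z)<b$ for every non-small $u$ and every critical $z$ of the same level with $d(z)\le d(u)$:
\begin{itemize}
\item $[z,z]$ is the constant $1$;
\item if $u$ is a sum gate, then $[u,z]$ is a sum gate with an arc to $[v,z]$, of the same weight, for each arc from $u$ to $v$;
\item if $u$ is a non-critical product gate with a small child $v'$ and another child $v$, and $d(v)\ge d(z)$, then $[u,z]$ is the product of $[v,z]$ and $v'$;
\item otherwise $[u,z]$ is an empty sum.
\end{itemize}
Let $z_1,z_2$ be the children of $z$. The terms of $u$ whose path ends at $z$ correspond to the choices for $([u,z],z_1,z_2)$. We start from the sequence that contains only the root. As long as a sequence contains a non-small node $u$ of $\C$, we replace the first one by $[u,z],z_1,z_2$, in all possible ways. This gives the list and the bijection.

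We claim that a node of level $\lambda\ge2$ causes at most $2\lambda-3$ replacements in any one sequence. The levels $\lambda_1,\lambda_2$ of $z_1,z_2$ are less than $\lambda$, and $\lambda_1+\lambda_2\le\lambda+1$. By induction, the number of replacements is at most $1+(2\lambda_1-3)+(2\lambda_2-3)$ if neither child is small, at most $1+2(\lambda-1)-3$ if exactly one is, and $1$ if both are. Each of these is at most $2\lambda-3$. A replacement selects one gate and adds two nodes, which gives the stated bounds.
\end{proof}

\section{Finding admissible terms}\label{sec:terms}

This section proves Theorem~\ref{th:main}. We replace each node of a sequence by a short list of sets, and we divide the variables into about $\sqrt k$ blocks. We then cover the compatible pairs of sets inside each block, and use the covers to combine the lists.

\subsection{Short lists}

Let $\cF$ be a family of weighted sets of size $p$. A subfamily \emph{$p'$-represents} $\cF$ if, whenever a set $Y$ with $|Y|\le p'$ is disjoint from some $A\in\cF$, it is also disjoint from a member of the subfamily whose weight is at most that of $A$. This relation is transitive. Fomin et al.~\cite{FLPS} compute such a subfamily with at most $\binom{p+p'}{p}$ members, deterministically, in time polynomial in $\binom{p+p'}{p}$ and in the input length.

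\begin{lemma}\label{lem:lists}
Let $(Q_1,\dots,Q_t)$ be a sequence from Lemma~\ref{lem:split}, with $b\le k/2$, and let $K=\binom{2k}{2b}$. In $\bigos(K^{\bigo(1)})$ time one can compute lists $L_1,\dots,L_t$ of at most $K$ entries each, with two properties.
\begin{enumerate}
\item Each entry of $L_j$ is the set of variables and the weight of a term of $Q_j$.
\item If an admissible choice exists, then one of minimum weight can be formed from entries of the lists.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the encoding of~\cite{GS} for this step only. Replace each variable $x$ of color $c$ by $x\cdot(y_{c,1}+\dots+y_{c,\mu(c)})$, where the $y_{c,i}$ are new variables. A choice is admissible if and only if it lifts to a choice with $2k$ distinct variables in the new circu.

For a node $u$ of $\C'$, let $\cF_u$ be the family of the variable sets of its lifted terms without repetition, with their weights. We compute from the leaves upwards a family that $(2k-2d(u))$-represents $\cF_u$. At a sum gate we take the union of the families of the children, adding the arc weights. At a product gate we take all disjoint unions of a member from each child. In both cases we then shrink the result to at most $\binom{2k}{2d(u)}\le K$ members.

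The step at a product gate is correct by exchange. If $A_1,A_2,Y$ are pairwise disjoint and $|Y|\le 2k-2d(u)$, we replace $A_1$ by a representative $A_1'$ that avoids $Y\cup A_2$, and then $A_2$ by one that avoids $Y\cup A_1'$. The same exchange, applied to $Q_1,\dots,Q_t$ in turn, converts an optimal lifted choice into one made of representatives. We obtain $L_j$ by deleting the variables $y_{c,i}$ from the family computed for $Q_j$.
\end{proof}

\subsection{Blocks}

A \emph{block} is a set of colored elements, together with a \emph{capacity} for each color and a \emph{size bound} $s$. A subset of the block is \emph{valid} if it has at most $s$ elements and respects every capacity. A \emph{block system} for a set $X$ of variables consists of disjoint blocks $U_1,\dots,U_r$ and a map $\psi$ from $X$ to their union $U$. A set $A\subseteq U$ is valid if each $A_i=A\cap U_i$ is valid. A multiset of variables \emph{fits} the system if $\psi$ maps it, without repetition, onto a valid set.

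The following construction adapts to capacities the hashing and splitting into intervals of~\cite{NSS,Ned}.

\begin{lemma}\label{lem:blocks}
Suppose that $|X|=2^{\bigo(k)}$, and let $r=\lceil\sqrt k\rceil$. In time $k^{\bigo(r)}|X|^{\bigo(1)}$ one can list $k^{\bigo(r)}$ block systems for $X$ such that
\begin{enumerate}
\item a multiset that fits one of the systems is admissible;
\item every admissible set of size $k$ fits one of the systems.
\end{enumerate}
Each system has $r$ blocks, $k^{\bigo(1)}$ elements, capacities at most $k$, and size bounds $s_i\le r$ with $\sum_i s_i=k$. If $M$ has at most $q$ repeated colors, then each block has at most $q$ colors of capacity greater than $1$.
\end{lemma}

\begin{proof}
Number the variables, and also their colors, with integers between $1$ and $|X|$. For each of the first $\bigo(k^3)$ primes $p$, define
\[
\psi(x)=\bigl(\chi(x)\bmod p,\ \mu(\chi(x)),\ x\bmod p\bigr),\qquad U=\psi(X).
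\]
The color of a triple is the pair of its first two coordinates, and its capacity is the second coordinate. Sort $U$ lexicographically, and cut it into $r$ possibly empty intervals in all possible ways. These intervals are the blocks. A color that meets several intervals is divided into one new color per interval. There are at most $2r$ new colors, because only the first and the last color of an interval can be divided. We try all ways to give them capacities, subject to the parts of a color receiving in total at most its capacity. We also try all size bounds. This gives $k^{\bigo(r)}$ systems.

If a multiset fits a system, then its variables are distinct because their images are. Its variables of color $c$ are all sent to the parts of one color of capacity $\mu(c)$, so there are at most $\mu(c)$ of them. This proves Point 1.

Let $A$ be admissible of size $k$. Take the differences between its variables and the differences between its distinct colors. Their product has absolute value at most $|X|^{k^2}$, hence $\bigo(k^3)$ prime factors. So one of our primes keeps apart both the variables and the colors of $A$. For this prime, choose intervals that contain at most $r$ elements of $\psi(A)$ each. Take as size bounds and new capacities the numbers of elements that $\psi(A)$ actually uses. Then $A$ fits, which proves Point 2.

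Finally, a color of capacity greater than $1$ in a block comes from a repeated color, and each repeated color gives at most one color in each block.
\end{proof}

\subsection{Covering the compatible pairs}

Two subsets $A,B$ of a block are \emph{compatible}, written $A\sim B$, if they are disjoint and $A\cup B$ is valid. A \emph{box} is a pair $R=(\cA_R,\cB_R)$ of families of valid sets such that $A\sim B$ for all $A\in\cA_R$ and $B\in\cB_R$. A \emph{cover} is a set of boxes such that every compatible pair lies in $\cA_R\times\cB_R$ for one of them.

To build a box we divide the capacity $\mu$ of each color into $a$ and $\mu-a$, and we divide the elements of that color at random in the same proportion. Biased random divisions are familiar from the case without colors~\cite{FLPS}. What matters here is the distribution of $a$: each value must be chosen in inverse proportion to its chance of success. Accordingly, we define
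\[
\theta_\mu(a)=\frac{\mu^\mu}{a^a(\mu-a)^{\mu-a}},\qquad
g(\mu)=\sum_{a=0}^{\mu}\theta_\mu(a),\qquad
\gamma=g(3)^{1/3}.
\]
Note that $1/\theta_\mu(a)$ is the maximum of $x^a(1-x)^{\mu-a}$ over $x\in[0,1]$. The first values of $g$ are
\[
\begin{array}{c|ccccccc}
\mu&0&1&2&3&4&5&6\\\hline
g(\mu)&1&2&6&15.5&36.96\ldots&84.28\ldots&186.98\ldots
\end{array}
\]
and $2.493<\gamma<2.494$.

\begin{lemma}\label{lem:growth}
We have $g(\nu+1)\le\gamma g(\nu)$ for all $\nu\ge3$, $g(4)\le\gamma^2g(2)$, and $g(\nu)\le\gamma^\nu$ for all $\nu\ge0$.
\end{lemma}

\begin{proof}
Let $e_0=1$ and $e_j=(1+1/j)^j$ for $j\ge1$. This sequence increases to $e$. For $1\le a\le\nu+1$, the definition of $\theta$ gives
\[
\frac{a}{\nu+1}\,\theta_{\nu+1}(a)=\frac{e_\nu}{e_{a-1}}\,\theta_\nu(a-1).
\]
Since $\theta_{\nu+1}(a)=\theta_{\nu+1}(\nu+1-a)$, the left sides add up to $g(\nu+1)/2$. Therefore
\[
g(\nu+1)=2e_\nu\sum_{a=0}^{\nu}\frac{\theta_\nu(a)}{e_a}.
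\]
In particular $g(\nu+1)\ge2g(\nu)$, so $g(\nu)\ge186\cdot2^{\nu-6}$ for $\nu\ge6$. We have $\theta_\nu(0)=1$, $\theta_\nu(1)<e\nu$, $e_1=2$, and $e_a\ge9/4$ for $a\ge2$. For $\nu\ge6$ it follows that
\[
\frac{g(\nu+1)}{g(\nu)}
\le2e\left(\frac49+\frac{5}{9g(\nu)}+\frac{e\nu}{18g(\nu)}\right)
\le2e\left(\frac49+\frac{5}{9\cdot186}+\frac{6e}{18\cdot186}\right)<2.46.
\]
For $\nu=3,4,5$ the table gives ratios below $2.39$. The table also gives the second inequality, and the third for $\nu\le3$. The third inequality for $\nu>3$ follows from the first.
\end{proof}

Consider one color of capacity $\mu\ge1$. Draw $a\in\{0,\dots,\mu\}$ with probability $\theta_\mu(a)/g(\mu)$. Then send each element of this color independently to the left with probability $a/\mu$, and to the right otherwise. Fix two disjoint sets of $i$ and $j$ elements, with $i+j\le\mu$. Let $p_\mu(i,j)$ be the probability that the first set goes left, the second goes right, and $i\le a\le\mu-j$.

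\begin{lemma}\label{lem:color}
We have $p_\mu(i,j)\ge\gamma^{-(i+j)}$. Moreover, $p_\mu(1,0)=p_\mu(0,1)=1/2$.
\end{lemma}

\begin{proof}
Clearly $p_\mu(0,0)=1$. By symmetry $p_\mu(1,0)=p_\mu(0,1)=\mathbb{E}[a/\mu]=1/2$. Suppose now that $i+j\ge2$, and let $\nu=\mu-i-j$. Writing $a=i+a'$, we get
\begin{equation}\label{eq:p}
g(\mu)\,p_\mu(i,j)=\sum_{a'=0}^{\nu}\Bigl(\frac{a}{\mu}\Bigr)^{-a'}\Bigl(1-\frac{a}{\mu}\Bigr)^{-(\nu-a')}
\ \ge\ \sum_{a'=0}^{\nu}\theta_\nu(a')=g(\nu).
\end{equation}
If $\nu\ne1$, then Lemma~\ref{lem:growth} gives $g(\mu)\le\gamma^{\mu-\nu}g(\nu)$, as required. Indeed, we use its third inequality for $\nu=0$, its first for $\nu\ge3$, and its first two for $\nu=2$, in which case $\mu\ge4$.

If $\nu=1$, then the first sum in~\eqref{eq:p} equals
\[
\frac{\mu}{i+1}+\frac{\mu}{j+1}\ \ge\ \frac{4\mu}{\mu+1}\ \ge\ 3\ >\ \gamma.
\]
Hence $p_\mu(i,j)\ge\gamma/g(\mu)\ge\gamma^{-(\mu-1)}$.
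\end{proof}

\begin{lemma}\label{lem:cover}
For a block of Lemma~\ref{lem:blocks} with size bound $s$, a cover with at most $\gamma^sk^{\bigo(1)}$ boxes can be computed deterministically in time $k^{\bigo(\sqrt k)}$. If at most $q$ colors have capacity greater than $1$, then the bound can be replaced by $2^sk^{q+\bigo(1)}$.
\end{lemma}

\begin{proof}
Elements of capacity $0$ lie in no valid set and are ignored. Run the above experiment independently for each color $c$, and let $a_c$ be the value drawn. Also draw $s'$ uniformly from $\{0,\dots,s\}$.

Let $\cA_R$ consist of the sets of left elements that have size at most $s'$ and at most $a_c$ elements of each color $c$. Define $\cB_R$ in the same way from the right elements, with $s-s'$ and the remaining capacities. This is a box. By Lemma~\ref{lem:color}, it contains a given compatible pair $(A,B)$ with probability at least
\[
\frac{\gamma^{-|A|-|B|}}{s+1}\ \ge\ \frac{\gamma^{-s}}{s+1}=:\pi.
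\]

There are $P=k^{\bigo(s)}$ compatible pairs. For any set of them, the method of conditional expectations finds a box that contains at least a fraction $\pi$ of the set. We fix $s'$, then the $a_c$, then the sides of the elements, one at a time. For each pair, the conditional probability of being contained is an explicit rational number, computable in time polynomial in $k$. We repeat this on the pairs not yet covered. After at most $1+\pi^{-1}\ln P$ rounds none is left.

For the second bound we change the experiment for the colors of capacity greater than $1$. We draw $a_c$ uniformly, and we send each element to the left with probability $1/2$. The probability for such a color is at least $2^{-(i+j)}/(k+1)$, and for a color of capacity $1$ it is $2^{-(i+j)}$. So we may take $\pi=2^{-s}(k+1)^{-q}/(s+1)$.
\end{proof}

\subsection{Combining the lists}

The representation and the update in this subsection are due to Nederlof~\cite{Ned}, who states them for disjointness. We verify that they work for our covers.

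Fix a block system, and a cover $\cR_i$ of each block $U_i$. For $A,B\subseteq U$, write $A\sim B$ if $A_i\sim B_i$ for all $i$. For $R=(R_1,\dots,R_r)$ in $\cR=\cR_1\times\dots\times\cR_r$, let $\cA_R$ be the family of the sets $A$ with $A_i\in\cA_{R_i}$ for all $i$, and define $\cB_R$ likewise. These products cover all compatible pairs of subsets of $U$.

Let $f$ be a function from the valid subsets of $U$ to $\nat\cup\{\infty\}$, and let
\[
f^*(B)=\min\{f(A):A\sim B\}.
\]
A table $\tau:\cR\to\nat\cup\{\infty\}$ \emph{encodes} $f$ if, for every $R\in\cR$,
\begin{enumerate}
\item[(a)] $\tau(R)\le f(A)$ for all $A\in\cA_R$, and
\item[(b)] $\tau(R)\ge f^*(B)$ for all $B\in\cB_R$.
\end{enumerate}
In that case $f^*(B)=\min\{\tau(R):B\in\cB_R\}$. Taking $B=\emptyset$, we can read the minimum of $f$ from $\tau$. Adding a constant to a table, or taking the pointwise minimum of two tables, has the same effect on the encoded functions.

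For a valid set $Z$, let $f^Z(A)=f(A\setminus Z)$ if $Z\subseteq A$, and $f^Z(A)=\infty$ otherwise. Then $(f^Z)^*(B)=f^*(B\cup Z)$ whenever $B\sim Z$.

\begin{lemma}\label{lem:update}
Given a table $\tau$ that encodes $f$ and a valid set $Z$, one can compute a table that encodes $f^Z$ with $|\cR|\,k^{\bigo(\sqrt k)}$ operations.
\end{lemma}

\begin{proof}
We add the parts of $Z$ one block at a time, so we may assume that $Z\subseteq U_i$. Fix the boxes of all the other blocks, and write $\tau(S)$ for the entry whose $i$th box is $S\in\cR_i$. For each valid $D\subseteq U_i$ and each $S'\in\cR_i$, let
\begin{align*}
\varphi(D)&=\max\{\tau(S):D\in\cA_S\},\\
\tau'(S')&=\min\{\varphi(D):D\sim Z,\ D\cup Z\in\cA_{S'}\}.
\end{align*}
The maximum is over a nonempty set, since $(D,\emptyset)$ is covered. There are $k^{\bigo(\sqrt k)}$ sets $D$, which gives the number of operations. Let $R'\in\cR$ consist of $S'$ and the fixed boxes.

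To check (a), let $A'\in\cA_{R'}$. We may assume that $Z\subseteq A'$, and we put $A=A'\setminus Z$. Every box $S$ with $A_i\in\cA_S$ satisfies $\tau(S)\le f(A)$, by (a) for $\tau$. Hence $\tau'(S')\le\varphi(A_i)\le f(A)=f^Z(A')$.

To check (b), let $B\in\cB_{R'}$. We may assume that $\tau'(S')$ is finite, and attained by a set $D$. Since $S'$ is a box, $D\cup Z\sim B_i$. Hence $Z\sim B_i$ and $D\sim B_i\cup Z$. Some box $S\in\cR_i$ contains the pair $(D,B_i\cup Z)$. By (b) for $\tau$,
\[
\tau'(S')=\varphi(D)\ge\tau(S)\ge f^*(B\cup Z)=(f^Z)^*(B).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\ell\ge4$ be a constant to be fixed below. If $k<\ell$, we tabulate all sets of at most $k$ variables at every node, in polynomial time. Otherwise let $b=\lceil k/\ell\rceil\le 2k/\ell$, and apply Lemma~\ref{lem:split}.

For each of the resulting sequences, compute the lists $L_1,\dots,L_t$ of Lemma~\ref{lem:lists}. They involve $2^{\bigo(k)}$ variables, to which we apply Lemma~\ref{lem:blocks}. For each block system, discard the entries that do not fit it, replace the others by their images under $\psi$, and compute the covers of Lemma~\ref{lem:cover}.

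Let $f_0(\emptyset)=0$, and let $f_0$ be infinite elsewhere. The zero table encodes $f_0$. Using Lemma~\ref{lem:update}, compute in turn tables that encode
\[
f_j=\min_{(Z,w)\in L_j}\bigl(w+f_{j-1}^Z\bigr)\qquad(j=1,\dots,t).
\]
The minimum of $f_t$ is the least weight of a choice from the lists that fits the system. We return the least value found over all sequences and systems. It is correct by Lemmas~\ref{lem:split}, \ref{lem:lists} and~\ref{lem:blocks}.

Since the size bounds add up to $k$, we have $|\cR|\le\gamma^kk^{\bigo(\sqrt k)}$. All finite table entries are sums of at most $t$ list weights, so they have polynomial length. The running time is therefore
\[
\bigos\Bigl(|\C|^{\bigo(\ell)}\,K^{\bigo(1)}\,k^{\bigo(\sqrt k)}\,\gamma^k\Bigr),
\qquad K=\binom{2k}{2b}\le(e\ell)^{4k/\ell}.
\]
The exponent of $K$ does not depend on $\ell$. As $\gamma<2.494$, a large enough constant $\ell$ gives Point 1. For Point 2, the second bound of Lemma~\ref{lem:cover} gives $|\cR|\le2^kk^{\bigo(\sqrt k)}$, and we choose $\ell$ according to $\eta$.
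\end{proof}

\section{Finding vertex-colored subtrees}\label{sec:finding}

We now apply Theorem~\ref{th:main} to the problems defined in~\cite{GS}. In each case the graph is $G=(V,E)$, and there is a variable $x_u$ of color $\chi(u)$ for each vertex $u$. We describe how to decide whether a solution exists. A solution itself is then found by deleting edges for as long as the answer stays positive.

\subsection{The colorful case}

\problem{\textsc{Colorful Graph Motif} (\textsc{CGM})}{A graph $G$, a vertex coloring $\chi$, an integer $k$.}{A subtree of $G$ with $k$ vertices, no two of which have the same color.}

When there are only $k$ colors, dynamic programming solves this problem in $\bigos(2^k)$ time. The bound below, for any number of colors, could also be derived from~\cite{Ned} and Lemma~\ref{lem:split}. We give it because its circuit is used again in the other cases.

\begin{proposition}\label{prop:cgm}
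For every $\eta>0$, \textsc{CGM} can be solved deterministically in $\bigos((2+\eta)^k)$ time.
\end{proposition}

\begin{proof}
Let $w:E\to\nat$ be a weight function, here identically zero. We add weights to the recurrence of~\cite{GS}:
\begin{equation}\label{eq:tree}
P_{1,u}=x_u,\qquad
P_{i,u}=\sum_{i'=1}^{i-1}\ \sum_{uv\in E}\langle w(uv)\rangle\,P_{i',u}\,P_{i-i',v}\quad(2\le i\le k).
\end{equation}
The root is $\sum_uP_{k,u}$. We claim that $P_{i,u}$ has a term of weight $W$ with distinct variables $\{x_v:v\in A\}$ if and only if $|A|=i$, $u\in A$, and $G$ has a subtree of weight $W$ with vertex set $A$.

This is clear for $i=1$. For $i\ge2$, such a term gives by induction two vertex-disjoint subtrees containing $u$ and $v$, and the edge $uv$ joins them. Conversely, deleting an edge $uv$ from a subtree leaves two smaller subtrees, whose terms combine into a term of $P_{i,u}$.

We apply Point 2 of Theorem~\ref{th:main}, with $M$ the set of all colors.
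\end{proof}

\subsection{The multiset case}

\problem{\textsc{Multiset Graph Motif} (\textsc{MGM})}{A graph $G$, a vertex coloring $\chi$, a multiset $M$, an integer $k$.}{A subtree of $G$ with $k$ vertices whose multiset of colors is contained in $M$.}

\problem{\textsc{Multiset Graph Motif With Gaps} (\textsc{MGMG})}{A graph $G$, a vertex coloring $\chi$, a multiset $M$, integers $k,r$.}{A subtree of $G$ with at most $r$ vertices, among which there are $k$ whose multiset of colors is contained in $M$.}

The case $|M|=k$ of \textsc{MGM} is \GM{}, called \textsc{XMGM} in~\cite{GS}. The algorithms of~\cite{GS} for both problems are randomized and take $\bigos(4^k)$ time. The deterministic algorithm of~\cite{PSZ} for \GM{} takes $\bigos(5.18^k)$ time.

\begin{proposition}\label{prop:mgm}
\textsc{MGM} and \textsc{MGMG} can be solved deterministically in $\bigos(2.5^k)$ time. If the number of repeated colors is bounded by a constant, then they can be solved deterministically in $\bigos((2+\eta)^k)$ time for every $\eta>0$.
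\end{proposition}

\begin{proof}
The solutions of \textsc{MGM} are given by the admissible terms of the circuit~\eqref{eq:tree}, so Theorem~\ref{th:main} applies.

For \textsc{MGMG} we use the recurrence of Dreyfus and Wagner~\cite{DW}. Let $\delta$ be the distance in $G$, and let $v$ range over the connected component of $u$:
\[
D_{1,u}=\sum_v\langle\delta(u,v)\rangle\,x_v,\qquad
D_{i,u}=\sum_v\sum_{i'=1}^{i-1}\langle\delta(u,v)\rangle\,D_{i',v}\,D_{i-i',v}.
\]
Let $A$ be a set of $i$ vertices. We claim that the least weight of a term of $D_{i,u}$ with variables $\{x_v:v\in A\}$ is the least number of edges in a subtree that contains $A\cup\{u\}$.

By induction, a term of weight $W$ gives a connected subgraph with at most $W$ edges that contains $A\cup\{u\}$. Conversely, root a subtree at $u$. The case $i=1$ is clear. For $i\ge2$, let $v$ be the lowest common ancestor of $A$. The part of the tree below $v$ is the union of two edge-disjoint subtrees containing $v$, possibly single vertices, among which $A$ can be divided into two nonempty parts. Induction gives a term whose weight is at most the number of edges of the tree.

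Thus \textsc{MGMG} has a solution if and only if $\sum_uD_{k,u}$ has an admissible term of weight at most $r-1$.
\end{proof}

\subsection{Edge-weighted versions}

\problem{\textsc{Weighted Multiset Graph Motif} (\textsc{WMGM})}{A graph $G$, a vertex coloring $\chi$, weights $w:E\to\nat$, a multiset $M$, integers $k,r$. The weights and $r$ are written in binary.}{A solution of \textsc{MGM} whose edges have total weight at most $r$.}

The bound in~\cite{GS} is $\bigos(4^kr^2)$. The sieve of~\cite{BKK} lowers the base to $2$, but it remains polynomial in $r$ rather than in $\log r$.

\begin{proposition}\label{prop:wmgm}
\textsc{WMGM} can be solved deterministically in $\bigos(2.5^k)$ time. If the number of repeated colors is bounded by a constant, in particular if $M$ is a set, then it can be solved deterministically in $\bigos((2+\eta)^k)$ time for every $\eta>0$.
\end{proposition}

\begin{proof}
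Apply Theorem~\ref{th:main} to the circuit~\eqref{eq:tree} with the given weights, and compare the result with $r$.
\end{proof}

The same bounds follow for \textsc{Min-CC}, which asks for an occurrence with few connected components, since it reduces to \textsc{WMGM}~\cite{GS}.

\section{Counting vertex-colored subtrees}\label{sec:counting}

Let $\#\textsc{XMGM}$ be the problem of counting the subtrees of $G$ whose multiset of colors equals $M$, where $|M|=k$. It is $\mathsf{\#W[1]}$-hard~\cite{GS}, so we aim for an approximation. We first prove a general result on circuits, and then apply it.

\subsection{Approximating the number of admissible terms}

Without color constraints, Lokshtanov, Saurabh and Zehavi~\cite{LSZ} approximately count the multilinear terms of a general circuit deterministically, with base $3.841$. With randomization, base $2$ was recently reached for paths~\cite{Koana,PSZX}, and base $2+\eta$ for copies of a given forest~\cite{PSZX}. We obtain base $2+\eta$ for all circuits, with color constraints.

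We use the following theorem of Dell, Lapinskas and Meeks~\cite{DLM}. For every fixed $t$, a randomized algorithm estimates the number of edges of a $t$-uniform hypergraph on $N$ vertices within a factor $1\pm\varepsilon$, with probability at least $1-\delta$. It accesses the edges only through queries of one kind: given disjoint vertex sets $W_1,\dots,W_t$, is there an edge with one vertex in each? It makes $T=\varepsilon^{-2}\log(1/\delta)(\log N)^{\bigo(1)}$ queries and takes $\bigo(NT)$ further time. Applied with $t=k$, this theorem has an overhead of $k^{\bigo(k)}$. Lemma~\ref{lem:split} allows us to keep $t$ constant.

\begin{theorem}\label{th:count}
Fix $\eta>0$. Given a circuit of degree $k$, a coloring of its variables, a multiset $M$ with $|M|=k$ and $\varepsilon\in(0,1)$, a randomized algorithm estimates the number of admissible terms within a factor $1\pm\varepsilon$, with probability at least $3/4$, in $\bigos((2+\eta)^k\varepsilon^{-4})$ time.
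\end{theorem}

\begin{proof}
Let $D\ge2$ and $\ell\ge4$ be integer constants to be fixed below. If $k<\ell$, we count exactly by tabulating all sets of at most $k$ variables. Otherwise let $b=\lceil k/\ell\rceil$. Let $N$ be the number of admissible terms. As $|M|=k$, each of them has exactly $\mu(c)$ variables of color $c$.

\emph{Reducing the number of variables.} As in color coding with extra colors~\cite{HWZ}, create $D\mu(c)$ labels of each color $c$. Replace every variable by an independent, uniformly random label of its own color. The admissible terms of the new circuit are those admissible terms of the old one whose variables receive distinct labels. Each survives with the same probability
\[
\rho=\prod_c\ \prod_{i=0}^{\mu(c)-1}\Bigl(1-\frac{i}{D\mu(c)}\Bigr)\ \ge\ (1-1/D)^k.
\]
The number $N'$ of survivors has mean $\rho N$. Since $0\le N'\le N$, its variance is at most $\rho N^2$. Take the average of $N'/\rho$ over $\lceil90/(\rho\varepsilon^2)\rceil$ independent labelings. By Chebyshev's inequality, it lies within $\varepsilon N/3$ of $N$ with probability at least $9/10$. So it suffices to estimate each $N'$ within a factor $1\pm\varepsilon/3$.

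\emph{Reducing to hypergraphs.} Apply Lemma~\ref{lem:split} to the relabeled circuit. The number of sets of at most $b$ labels is at most $K=(eD\ell)^{2k/\ell}$. For each such set $A$ and each node $Q$ of $\C'$, compute the number $a_Q(A)$ of terms of $Q$ whose variables are the elements of $A$, each taken once. This is done from the leaves upwards, in $\bigos(K^2)$ time. A term in $\C'$ has at most $b+1$ leaves, hence polynomially many arcs, so these numbers have polynomial length. By Lemma~\ref{lem:split},
\[
N'=\sum_{(Q_1,\dots,Q_t)}\ \ \sum_{(A_1,\dots,A_t)}\ \prod_{j=1}^ta_{Q_j}(A_j),
\]
where the inner sum is over the tuples of disjoint sets with admissible union.

Expand the numbers $a_{Q_j}(A_j)$ in binary, and select one bit position for each $j$. Let $L_j$ be the list of the sets $A$ for which the selected bit of $a_{Q_j}(A)$ is $1$. Consider the $t$-partite hypergraph with parts $L_1,\dots,L_t$ whose edges are the tuples of disjoint sets with admissible union. Since $t\le4\ell$ is constant, $N'$ is a positive combination of the edge counts of polynomially many such hypergraphs. Each has at most $tK$ vertices, and we estimate its edge count by the theorem of~\cite{DLM}.

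\emph{Answering the queries.} We try the $t!$ ways to match the sets $W_1,\dots,W_t$ with the parts. It then remains to decide whether given sublists $L_j'\subseteq L_j$ contain an edge. For this we use the constrained sieve of~\cite{BKK}, in the determinantal form of~\cite{EKW}.

Work in a large field of characteristic $2$, and give the labels $x$ distinct values $\alpha_x$. Divide $k$ coordinates among the colors, with $\mu(c)$ coordinates for color $c$. For a label $x$ of color $c$, let $v_x$ be the vector with entries $1,\alpha_x,\dots,\alpha_x^{\mu(c)-1}$ in the coordinates of $c$, and zeros elsewhere.

The vectors of a multiset of $k$ labels have nonzero determinant exactly when the multiset is admissible. Indeed, the matrix is then made of Vandermonde blocks, while otherwise its columns are dependent. In characteristic $2$ the determinant equals the permanent. So Ryser's formula gives, for indeterminates $z_{j,A}$,
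\[
\sum_{I\subseteq\{1,\dots,k\}}\ \prod_{j=1}^t\ \sum_{A\in L'_j}z_{j,A}\prod_{x\in A}\sum_{i\in I}v_x[i]
=\sum_{A_1,\dots,A_t}\det(A_1,\dots,A_t)\prod_{j=1}^tz_{j,A_j},
\]
where $\det(A_1,\dots,A_t)$ is the determinant of the vectors of the $k$ labels involved. This polynomial has degree at most $t$, and it is nonzero exactly when there is an edge. We evaluate its left side at a random point in $\bigos(2^kK)$ time.

With a field of polynomial bit length and a suitable $\delta$, all the tests and all the estimates succeed simultaneously with probability at least $9/10$. Absorbing factors polynomial in $\log(1/\varepsilon)$ into $\bigos$, the total time is $\bigos(\rho^{-1}K^2\,2^k\varepsilon^{-4})$. We first choose $D$, and then $\ell$, so that $\rho^{-1}K^2\le(1+\eta/2)^k$.
\end{proof}

\subsection{The multiset case}

Approximation schemes with larger dependence on $k$ are known for counting the connected vertex sets that match a motif~\cite{JM,DLM}. Like~\cite{GS}, we count subtrees.

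\begin{proposition}\label{prop:count}
For every $\eta>0$, $\#\textsc{XMGM}$ can be approximated within a factor $1\pm\varepsilon$, with probability at least $3/4$, in $\bigos((2+\eta)^k\varepsilon^{-4})$ time.
\end{proposition}

\begin{proof}
The circuit~\eqref{eq:tree} may produce a subtree several times. To avoid this we scan the neighbors of each vertex in a fixed order, as in~\cite{GS,BKK}. Let $u_1,\dots,u_{\deg u}$ be the neighbors of $u$. Let $B_{1,j,u}=x_u$ for $1\le j\le\deg u+1$. For $i\ge2$, let $B_{i,\deg u+1,u}$ be an empty sum, and let
\[
B_{i,j,u}=B_{i,j+1,u}+\sum_{i'=1}^{i-1}B_{i',j+1,u}\,B_{i-i',1,u_j}\qquad(1\le j\le\deg u).
\]
We claim that the terms of $B_{i,j,u}$ with distinct variables are in bijection with the subtrees on $i$ vertices that contain $u$ and use none of the edges $uu_1,\dots,uu_{j-1}$. We argue by induction on $i$ and, for fixed $i$, on decreasing $j$. The first summand gives the subtrees that avoid $uu_j$. Any other subtree is obtained in exactly one way by joining two vertex-disjoint subtrees with the edge $uu_j$, and these pairs are given by the second summand.

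Thus each solution gives exactly $k$ admissible terms of $\sum_uB_{k,1,u}$, one for each of its vertices. We apply Theorem~\ref{th:count} and divide by $k$.
\end{proof}

\section{Conclusion}

We have brought the base for deterministic and for arbitrarily weighted \GM{} from $4$ down to $2.5$. We have also shown that occurrences can be counted approximately with any base greater than $2$.

Several questions remain open. The first is whether the randomized bound $\bigos(2^k)$ can be beaten. The second is whether Theorem~\ref{th:main} holds with base $2+\eta$ for all motifs. A better cover of all compatible pairs will not achieve this. For a color with many elements, a box contains pairs of total size $\mu$ for only one split $(a,\mu-a)$, and asymptotically at most a fraction $1/\theta_\mu(a)$ of those pairs. Finally, our algorithms use exponential space and a polynomial factor of high degree. To make them practical, one would need to avoid enumerating the sequences of Lemma~\ref{lem:split}.

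\end{document}
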